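\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[letterpaper,hmarginratio=1:1]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{assume}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\B}{\mathbb B}
\newcommand{\V}{\mathbb V}
\newcommand{\II}{\mathbb I}
\newcommand{\I}{\mathcal I}
\newcommand{\X}{\mathcal X}
\newcommand{\Xb}{\overline{\mathcal X}}
\newcommand{\Lb}{\overline{\Lambda}}
\newcommand{\Was}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

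\title[Quenched large deviations for projections: a short proof]
{A Short Proof of the Quenched Large Deviation Principle for Random
Projections of $\ell_p^n$ Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k_n\to\infty$ with $k_n/n\to0$. Lopatto, Ramanan and Xie established a
large deviation principle for almost every sequence of $k_n$-dimensional
projections of the uniform measure on the $\ell_p^n$ ball, $p\ge2$, and of a
class of rescaled product measures. We give a short proof of both results. The
upper bound is a net argument. The lower bound comes from one application of
Jensen's inequality, at an exponential tilt chosen so that its mean never has to
be computed. No smoothness of the log-moment generating function is needed. We
also correct a compactness claim about the state space in the original
statements.
\end{abstract}

\maketitle
{\setcounter{tocdepth}{1}\tableofcontents}

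\section{Introduction}

\subsection{Background and Motivation}

A typical low-dimensional projection of a high-dimensional convex body is nearly
Gaussian, but the probability that the projected point is unusually far from the
origin depends on the body. Large deviation principles (LDPs) measure this
dependence. They are called \emph{annealed} if the probability includes the
random choice of projection, and \emph{quenched} if the projection is frozen.

For $\ell_p^n$ balls, Gantert, Kim and Ramanan \cite{GKR} treated
one-dimensional projections in both senses. Annealed LDPs in growing dimension
followed in \cite{APT,KLR}, and quenched LDPs in any fixed dimension in
\cite{KR}. Lopatto, Ramanan and Xie \cite{LRX} then obtained a quenched LDP for
all sublinearly growing dimensions. Their state space of ordered sequences comes
from Comets and Dembo \cite{CD}, who studied bounded spins and matrices with
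independent entries.

To our knowledge, the proof in \cite{LRX} is the only one available. Here we
reprove its result for balls \cite[Theorem 1.2]{LRX} and, under weaker
hypotheses, its general result \cite[Theorem 2.5]{LRX}. We use no theorem from
the papers just mentioned.

\subsection{Proof Techniques}

Much of the work in \cite{LRX} goes into the lower bound. A target point is cut
down to finitely many coordinates and moved into the range of the gradient of a
limiting log-moment generating function. The corresponding tilted measure is
then shown to concentrate at that point. This takes essential smoothness,
Weingarten calculus, and a decorrelation estimate for the other coordinates.

Two changes remove these steps. First, the rate function depends only on the
Euclidean norm, as a computation in \cite[proof of Corollary 1.3]{LRX} already
shows. We therefore work in $\R^{k_n}$, treat all directions alike, and sort the
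coordinates only at the end. Second, we choose the tilt at finite $n$, by
minimizing over a ball. The first-order condition at the minimizer makes the
unknown mean of the tilted measure cancel from Jensen's inequality
(Lemma~\ref{l:tilt}). Only the total variance of the tilted measure remains, and
after truncation this is $O(k_n/n)$ for every tilt.

The other ingredients are familiar. Our Gaussian approximation,
Lemma~\ref{l:gauss}, takes the place of \cite[Lemma 3.6]{LRX} and follows
Milman's proof of Dvoretzky's theorem \cite{Mil}; see \cite{BM} for sharp
estimates of this kind for matrices with independent rows. Nets in the upper
bound, and the spreading of excess norm over many small coordinates, are both
used in \cite{LRX}. Tilting followed by Jensen's inequality is classical (see,
e.g., \cite[Lemma 1.3]{Aug}). Truncation is standard in proofs of Cram\'er's
theorem \cite{DZ,CP}, and \cite{CP} also replaces the law of large numbers by
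convex duality.

\subsection{Definitions}

We write $\|\cdot\|$ for the Euclidean norm, $\Sph^{n-1}$ for its unit sphere in
$\R^n$, and $\R_+=[0,\infty)$. The letter $g$ denotes a standard Gaussian
variable and $\gamma$ its law. Set
\[
\B_p^n=\Big\{y\in\R^n:\sum_{i}|y_i|^p\le n\Big\},\qquad
\Sph_p^n=\Big\{y\in\R^n:\sum_{i}|y_i|^p=n\Big\}.
\]
The uniform law on $\Sph_p^n$ means the cone measure, that is, the radial image
of the uniform law on $\B_p^n$.

Throughout, $1\le k_n\le n$ are integers with $k_n\to\infty$ and $k_n/n\to0$.
Let $\V_{n,k_n}$ be the set of $n\times k_n$ matrices with orthonormal columns,
with Haar measure $\sigma_n$. Let $\sigma$ be any probability measure on
$\prod_n\V_{n,k_n}$ with marginals $\sigma_n$. Given a sequence $(a^{(n)})$ in
this product and random vectors $Y^{(n)}\in\R^n$, put
\[
V^{(n)}=n^{-1/2}(a^{(n)})^{\mathsf T}Y^{(n)}\in\R^{k_n}.
\]
The symbols $\P$ and $\E$ never average over $(a^{(n)})$.

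Define the metric space
\begin{gather*}
\Xb=\{(w,r)\in\ell^2\times\R_+:\ |w_1|\ge|w_2|\ge\cdots,\ \|w\|\le r\},\\
d\big((w,r),(w',r')\big)=\|w-w'\|_\infty+|r-r'|.
\end{gather*}
The space $\X$ of \cite{LRX} is the subspace on which ties are broken by the
rule that $w_j\ge w_{j+1}$ whenever $|w_j|=|w_{j+1}|$. For $v\in\R^k$, let $[v]$
list the entries of $v$ in this order, followed by zeros, and set
$\Pi(v)=([v],\|v\|)\in\X$.

Random elements $Z_n$ of a metric space satisfy an LDP with rate function $I$ if
$I$ is lower semicontinuous with values in $[0,\infty]$ and
\[
\limsup_{n\to\infty}\frac1n\log\P(Z_n\in F)\le-\inf_FI,\qquad
\liminf_{n\to\infty}\frac1n\log\P(Z_n\in O)\ge-\inf_OI
\]
for all closed $F$ and open $O$. The speed is always $n$. The rate function is
\emph{good} if its sublevel sets are compact.

\subsection{Main Result: A Specific Setting}

For a real random variable $X_1$ and a Borel function $\eta\colon\R\to\R_+$,
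define
\begin{equation}\label{e:J}
\begin{gathered}
\Lb(t,c)=\log\E\,e^{tX_1+c\eta(X_1)},\qquad \Psi(t,c)=\E\,\Lb(tg,c),\\
J(r,s)=\sup_{t,c\in\R}\{tr+cs-\Psi(t,c)\}.
\end{gathered}
\end{equation}
We add a subscript $p$ when $X_1$ has density proportional to $e^{-|x|^p/p}$ and
$\eta(x)=|x|^p$, and we set $\II_p(r)=J_p(r,1)$.

\begin{thm}\label{t:ball}
Let $2\le p<\infty$, and let $Y^{(n)}$ be uniform on $\B_p^n$ for all $n$, or on
$\Sph_p^n$ for all $n$. For $\sigma$-a.e.\ $(a^{(n)})$, the sequence
$\Pi(V^{(n)})$ satisfies an LDP in $\X$, and also in $\Xb$, with rate function
$\I_p(w,r)=\II_p(r)$. This rate function is good on $\Xb$.
\end{thm}

\begin{cor}\label{c:norms}
In the same setting, $\|V^{(n)}\|$ and $\|V^{(n)}\|_\infty$ each satisfy an LDP
in $\R_+$ with the good convex rate function $\II_p$.
\end{cor}

\begin{rmk}\label{r:good}
In \cite{LRX} the rate function is said to be good on $(\X,d)$. This cannot
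hold. For fixed $b>0$ and large $j$, the points $((-b-1/j,b,0,\dots),2b)$ lie in
$\X$ and converge to a point outside it. They all have rate $\II_p(2b)$, which is
finite for small $b$. Allowing ties in either order, as $\Xb$ does, repairs the
statement. Appendix~\ref{s:ties} gives a second repair, which keeps the set $\X$.
\end{rmk}

\subsection*{Outline}
Section~\ref{s:tech} states the general theorem and the two bounds behind it.
These bounds are proved in Sections~\ref{s:upper} and~\ref{s:lower}, each from
one lemma, and combined in Section~\ref{s:main}. The two lemmas are proved in
Section~\ref{s:lemmas}. Appendix~\ref{s:ties} concerns only the difference
between $\X$ and $\Xb$.

\subsection{Open Problems}
For $1<p<2$, a weak LDP at speed $n$ was expected in \cite{LRX} when $k_n$ grows
slowly. Our proof gives a full LDP in $\Xb$ when $k_n=o(n^{2-2/p})$; see
Remark~\ref{r:smallp}. We do not address faster growth for these $p$, or $k_n$
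proportional to $n$.

\section{Main Technical Results}\label{s:tech}

\begin{assume}\label{a:1}
The real random variables $X_1,X_2,\dots$ are i.i.d., $\eta\colon\R\to\R_+$ is
Borel, and $\E\exp\big(c_0(X_1^2+\eta(X_1))\big)<\infty$ for some $c_0>0$.
\end{assume}

Write $X^{(n)}=(X_1,\dots,X_n)$ and
\[
W^{(n)}=n^{-1/2}(a^{(n)})^{\mathsf T}X^{(n)},\qquad
L^{(n)}=\frac1n\sum_{i=1}^n\eta(X_i).
\]

\begin{assume}\label{a:2}
The vector $Y^{(n)}$ has the law of $\xi_n\,\rho(L^{(n)})X^{(n)}$. Here the
variables $\xi_n\in[0,1]$ are independent of $(X_i)$ and tend to $1$ in
probability, and $\rho\colon S\to\R_+$ is continuous. Either $S=\R_+$, or
$S=(0,\infty)$ and $\eta(X_1)>0$ almost surely.
\end{assume}

Jensen's inequality and the bound $tx\le t^2/(4c_0)+c_0x^2$ give
\begin{equation}\label{e:growth}
\Lb(t,c)\ge t\,\E X_1+c\,\E\eta(X_1)\ \text{ for all }c,\qquad
\Lb(t,c)\le C(1+t^2)\ \text{ for }c\le c_0 .
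\end{equation}
Thus $\Psi$ is a well-defined convex function with values in $(-\infty,\infty]$,
and $\Psi(0,0)=0$. It is even in $t$, so for $r\ge0$ the supremum in \eqref{e:J}
may be taken over $t\ge0$, and $J(r,s)$ is nondecreasing in $r\ge0$. The function
$J$ is nonnegative, convex and lower semicontinuous, and
$J(r,s)\ge r+c_0s-\Psi(1,c_0)$. Hence it is a good rate function on $\R_+^2$.

The next two propositions require only Assumption~\ref{a:1}. Each holds for
$\sigma$-a.e.\ $(a^{(n)})$, with one null set for all choices of the data.

\begin{prop}\label{p:upper}
For every closed $F\subset\R_+^2$,
\[
\limsup_{n\to\infty}\frac1n\log\P\big((\|W^{(n)}\|,L^{(n)})\in F\big)
\le-\inf_FJ .
\]
\end{prop}

\begin{prop}\label{p:lower}
For all $r,s\ge0$, all $\delta>0$ and all $w^{(n)}\in\R^{k_n}$ with
$\|w^{(n)}\|=r$,
\[
\liminf_{n\to\infty}\frac1n
\log\P\big(\|(W^{(n)},L^{(n)})-(w^{(n)},s)\|<\delta\big)\ge-J(r,s).
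\]
\end{prop}

Define
\begin{equation}\label{e:I}
\I(w,r)=\II(r)=\inf\{J(x,s):\ x\ge0,\ s\in S,\ \rho(s)x=r\}.
\end{equation}

\begin{thm}\label{t:main}
Under Assumptions~\ref{a:1} and~\ref{a:2}, for $\sigma$-a.e.\ $(a^{(n)})$, the
sequence $\Pi(V^{(n)})$ satisfies an LDP in $\Xb$ with good rate function $\I$.
In $\X$ the lower bound always holds, and so does the upper bound if $\II$ is
right-continuous.
\end{thm}

The last condition cannot be dropped, even under the hypotheses of \cite{LRX};
see Example~\ref{x:cube}.

\begin{rmk}
Assumptions 1--3 of \cite{LRX} imply ours with $\xi_n=1$, by the Cauchy--Schwarz
inequality. (Their equality in law is used there as an equality of vectors.) We
do not need centering, essential smoothness, the derivative bounds of their
Assumption 4, or monotonicity of $k_n$.

The rate functions also agree. In \cite{LRX} one takes the Legendre transform
$\Lambda^*$ of $\Lambda(u,b,c)=\Psi(\sqrt{\|u\|^2+b^2},c)$, where $u\in\ell^2$.
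Maximizing first over the direction of $(u,b)$ gives
\[
\Lambda^*\big(w,\sqrt{r^2-\|w\|^2},s\big)=J(r,s),
\]
and their rate function is the contraction \eqref{e:I} of this quantity. Here we
follow the proofs in \cite[Sections 3--5]{LRX}. These have $r^2$ under the root,
allow $s=0$ in the infimum, and use $\eta(x)=|x|^p$ and $\rho(s)=s^{-1/p}$ for
balls. The introduction of \cite{LRX} prints $r$, $s>0$, $x^2$ and $s^{1/p}$
instead.
\end{rmk}

We will use the following textbook facts.
\begin{enumerate}
\item[(F1)] For $0<\eps<1$, the sphere $\Sph^{k-1}$ contains an $\eps$-net with
at most $(3/\eps)^k$ points \cite[Corollary 4.2.13]{Ver}.
\item[(F2)] Let $n\ge3$. A $1$-Lipschitz function on $\Sph^{n-1}$ exceeds its
median by more than $\eps$ on a set of uniform probability at most
$e^{-(n-2)\eps^2/2}$ \cite[Theorem 2.3]{Led}.
\item[(F3)] Probability measures on $\R$ converge in the quadratic Wasserstein
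distance $\Was_2$ if and only if they converge weakly and their second moments
converge. In that case the integrals of every continuous $f$ with
$|f(x)|\le C(1+x^2)$ converge \cite[Definition 6.8, Theorem 6.9]{Vil}.
\item[(F4)] Exponentially tight random vectors $Z_n\in\R^2$ satisfy the large
deviation upper bound with the Legendre transform of
$\lambda\mapsto\limsup_nn^{-1}\log\E e^{n\ip{\lambda}{Z_n}}$
\cite[Theorem 4.5.3(b), Lemma 1.2.18]{DZ}.
\end{enumerate}
From now on we drop the superscript $(n)$ from $a$, $V$, $W$ and $L$.

\section{Upper Bound}\label{s:upper}

\subsection{A Preliminary Lemma}

For $\theta\in\R^n$, set
\[
\mu_\theta=\frac1n\sum_{i=1}^n\delta_{\sqrt n\,\theta_i},\qquad
\Delta_n=\max_{u\in\Sph^{k_n-1}}\Was_2(\mu_{au},\gamma).
\]
Since $n\ip uW=\sum_i\sqrt n\,(au)_iX_i$, independence gives
\begin{equation}\label{e:mgf}
\frac1n\log\E\,e^{n(t\ip uW+cL)}=\int\Lb(tx,c)\,\mu_{au}(dx).
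\end{equation}
The following lemma, proved in Section~\ref{s:gaussproof}, is all that we need
to know about Haar measure.

\begin{lem}\label{l:gauss}
For $\sigma$-a.e.\ $(a^{(n)})$, we have $\Delta_n\to0$.
\end{lem}

For the rest of Sections~\ref{s:upper}--\ref{s:main}, fix a sequence with
$\Delta_n\to0$. Applying (F3) along maximizing directions, we get
\begin{equation}\label{e:unif}
\max_{u\in\Sph^{k_n-1}}\Big|\int f\,d\mu_{au}-\E f(g)\Big|\longrightarrow0
\end{equation}
for every continuous $f$ of at most quadratic growth.

\subsection{Proof of the Upper Bound}

\begin{proof}[Proof of Proposition~\ref{p:upper}]
Fix $t\ge0$ and $c$ with $\Psi(t,c)<\infty$, and fix $\kappa\in(0,1)$. Choose
$x_0$ with $\Lb(tx_0,c)<\infty$. By convexity,
\[
f(x)\coloneqq\Lb(\kappa tx,\kappa c)\le\kappa\,\Lb(tx_0,c)
+(1-\kappa)\,\Lb\Big(\frac{\kappa t(x-x_0)}{1-\kappa},0\Big).
\]
So by \eqref{e:growth} the convex function $f$ is finite, hence continuous, and
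has at most quadratic growth.

By (F1), $\Sph^{k_n-1}$ has a $(1-\kappa)$-net $\mathcal N$ with $e^{o(n)}$
points. Since $\kappa\|W\|\le\max_{u\in\mathcal N}\ip uW$, equations
\eqref{e:mgf} and \eqref{e:unif} give
\[
\E\,e^{n(\kappa^2t\|W\|+\kappa cL)}
\le\sum_{u\in\mathcal N}\exp\Big(n\int f\,d\mu_{au}\Big)
\le e^{n\Psi(\kappa t,\kappa c)+o(n)}
\le e^{n\kappa\Psi(t,c)+o(n)}.
\]
Taking $(t,c)=(1,c_0)$ and using Markov's inequality shows that the nonnegative
pair $(\|W\|,L)$ is exponentially tight. Moreover, the Legendre transform in
(F4), evaluated at $(r,s)\in\R_+^2$, is at least
$\kappa^2tr+\kappa cs-\kappa\Psi(t,c)$. Letting $\kappa\uparrow1$ and optimizing
over $(t,c)$ shows that it is at least $J(r,s)$.
\end{proof}

\section{Lower Bound}\label{s:lower}

\subsection{A Preliminary Lemma}

The next inequality does not involve the dimension. It is proved in
Section~\ref{s:tiltproof}.

\begin{lem}\label{l:tilt}
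Let $\nu$ be a nonzero finite measure with bounded support in $\R^k$, and let
$n\ge1$. Define
\[
\varphi(\lambda)=\frac1n\log\int e^{n\ip\lambda y}\,\nu(dy),\qquad
\nu_\lambda(dy)=e^{n(\ip\lambda y-\varphi(\lambda))}\,\nu(dy).
\]
Let $\tau\ge0$, and suppose that the covariance matrix of every $\nu_\lambda$ has
trace at most $\tau^2$. Then for all $z\in\R^k$ and $R>0$,
\[
\frac1n\log\int e^{-nR\|y-z\|}\,\nu(dy)
\ge\min_{\|\lambda\|\le R}\{\varphi(\lambda)-\ip\lambda z\}-R\tau .
\]
\end{lem}

\subsection{Proof of the Lower Bound}

\begin{proof}[Proof of Proposition~\ref{p:lower}]
We may assume $J(r,s)<\infty$. Fix $\alpha>J(r,s)$ and put
$R=(\alpha+1)/\delta$.

\emph{Step 1: Truncation.} Let $A_M=\{x:|x|\le M,\ \eta(x)\le M\}$, with $M$
large enough that $\P(X_1\in A_M)>0$, and set
\[
\Lb_M(t,c)=\log\E\big[e^{tX_1+c\eta(X_1)};\,X_1\in A_M\big],\qquad
\Psi_M(t,c)=\E\,\Lb_M(tg,c).
\]
The function $\Lb_M$ is $M$-Lipschitz in each variable, so $\Psi_M$ is
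continuous. By monotone convergence, $\Psi_M\uparrow\Psi$. Since
$\Psi(t,c)-tr-cs\ge-J(r,s)>-\alpha$ everywhere, the open sets on which
$\Psi_M(t,c)-tr-cs>-\alpha$ increase to $\R^2$. By compactness we can fix $M$
such that
\begin{equation}\label{e:M}
\Psi_M(t,c)-tr-cs>-\alpha\qquad\text{whenever }t^2+c^2\le R^2.
\end{equation}

\emph{Step 2: Tilting.} Put $Z=(W,L)$ and $z=(w^{(n)},s)$. We apply
Lemma~\ref{l:tilt} in $\R^{k_n+1}$ to
\[
\nu=\P(Z\in\cdot\,;\ X_1,\dots,X_n\in A_M).
\]
Under any tilt, the $X_i$ remain independent and take values in $A_M$. We have
$W=n^{-1/2}\sum_iX_ia_i$, where the rows $a_i$ of $a$ satisfy
$\sum_i\|a_i\|^2=k_n$. So $W$ has total variance at most $M^2k_n/n$, and $L$ has
variance at most $M^2/n$. We may therefore take $\tau^2=M^2(k_n+1)/n$, which
tends to $0$.

Write a vector $\lambda$ with $\|\lambda\|\le R$ as $(tu,c)$, with $t\ge0$ and
$\|u\|=1$. Then $\ip\lambda z\le tr+cs$. Computing as in \eqref{e:mgf} and using
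the Lipschitz bound,
\[
\varphi(\lambda)=\int\Lb_M(tx,c)\,\mu_{au}(dx)\ge\Psi_M(t,c)-MR\Delta_n .
\]
Hence $\varphi(\lambda)-\ip\lambda z\ge-\alpha-MR\Delta_n$ by \eqref{e:M}, and
the lemma yields
\[
e^{-n\alpha-o(n)}\le\E\,e^{-nR\|Z-z\|}\le\P(\|Z-z\|<\delta)+e^{-n(\alpha+1)}.
\]
The last term is negligible compared with the left side, so the lower limit in
the proposition is at least $-\alpha$. Let $\alpha\downarrow J(r,s)$.
\end{proof}

\section{Proof of the Main Result}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We may assume $V=\xi_n\rho(L)W$.

\emph{Step 1: The rate function.} If $S=(0,\infty)$, then
$J(x,0)\ge-\Lb(0,c)\to\infty$ as $c\to-\infty$. So for either choice of $S$, the
set $\{J\le\alpha\}\subset\R_+^2$ is a compact subset of $\R_+\times S$. Thus the
infimum in \eqref{e:I} is attained when finite, and $\{\II\le\alpha\}$ is the
image of $\{J\le\alpha\}$ under $(x,s)\mapsto\rho(s)x$. In particular it is
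compact. Also $\II$ is nondecreasing, because $J(x,s)$ is nondecreasing in $x$.

Each set $\{(w,r)\in\Xb:r\le A\}$ is compact. Indeed, it is compact for
coordinatewise convergence, and the bound $|w_j|\le A/\sqrt j$ makes that
convergence uniform. Hence $\I$ is good on $\Xb$.

\emph{Step 2: Bounds for $V$.} Fix $r\ge0$. The set
$\{(x,s)\in\R_+^2:s\notin S\text{ or }\rho(s)x\ge r\}$ is closed, and by Step 1
the infimum of $J$ over it is $\II(r)$. Since $\xi_n\le1$,
Proposition~\ref{p:upper} gives
\begin{equation}\label{e:Vup}
\limsup_{n\to\infty}\frac1n\log\P(\|V\|\ge r)\le-\II(r).
\end{equation}
Next let $v^{(n)}\in\R^{k_n}$ have norm $r$, and let $\delta>0$. Given $x\ge0$
and $s\in S$ with $\rho(s)x=r$, choose $w^{(n)}$ of norm $x$ with
$\rho(s)w^{(n)}=v^{(n)}$. Then
\[
\|V-v^{(n)}\|\le\rho(L)\|W-w^{(n)}\|+x\,|\xi_n\rho(L)-\rho(s)|.
\]
For a small $\delta'>0$ not depending on $n$, the right side is less than
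$\delta$ whenever $\|(W,L)-(w^{(n)},s)\|<\delta'$ and $\xi_n>1-\delta'$. These
two events are independent, and the second has probability tending to $1$.
Applying Proposition~\ref{p:lower} and optimizing over $(x,s)$, we obtain
\begin{equation}\label{e:Vlow}
\liminf_{n\to\infty}\frac1n\log\P(\|V-v^{(n)}\|<\delta)\ge-\II(r).
\end{equation}

\emph{Step 3: Closed sets.} For a nonempty closed set $F$, let
$r_0=\inf\{r:(w,r)\in F\}$. Then $\P(\Pi(V)\in F)\le\P(\|V\|\ge r_0)$, so by
\eqref{e:Vup} it suffices that $\II(r_0)=\inf_F\I$. In $\Xb$ this holds because
$r_0$ is attained, by the compactness in Step 1. In $\X$ it holds if $\II$ is
right-continuous.

\emph{Step 4: Open sets.} Fix $(w,r)\in\Xb$ and $\eps>0$, and let $m$ be the
number of entries of $w$ with modulus greater than $\eps$. Shrink each of
$w_1,\dots,w_m$ toward $0$ by less than $\eps$, to obtain $b_1,\dots,b_m$ with
$|b_1|>\dots>|b_m|>b_{m+1}\coloneqq0$. Choose $\delta\in(0,\eps)$ with
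$3\delta<|b_j|-|b_{j+1}|$ for all $j\le m$. For large $n$, set
\[
v^{(n)}=(b_1,\dots,b_m,\beta_n,\dots,\beta_n)\in\R^{k_n},\qquad
\beta_n=\Big(\frac{r^2-\sum_{j\le m}b_j^2}{k_n-m}\Big)^{1/2}.
\]
Then $\|v^{(n)}\|=r$, and eventually $\beta_n<\delta$ because $k_n\to\infty$. For
such $n$, any $v$ with $\|v-v^{(n)}\|<\delta$ satisfies
\[
|v_1|>\dots>|v_m|>2\delta>\max_{j>m}|v_j|.
\]
Sorting thus leaves its first $m$ entries in place, so
$\|[v]-w\|_\infty\le3\eps$ and $d(\Pi(v),(w,r))<4\eps$. By \eqref{e:Vlow},
\[
\liminf_{n\to\infty}\frac1n\log\P\big(d(\Pi(V),(w,r))<4\eps\big)\ge-\I(w,r).
\]
This is the lower bound, in both $\Xb$ and $\X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ball}]
Let the $X_i$ have density proportional to $e^{-|x|^p/p}$, let $\eta(x)=|x|^p$,
and let $U$ be uniform on $[0,1]$ and independent of the $X_i$. Then
$L^{-1/p}X^{(n)}$ is uniform on $\Sph_p^n$, and $U^{1/n}L^{-1/p}X^{(n)}$ is
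uniform on $\B_p^n$ \cite{SZ}. So Assumption~\ref{a:2} holds with
$S=(0,\infty)$, $\rho(s)=s^{-1/p}$, and $\xi_n=1$ or $U^{1/n}$.
Assumption~\ref{a:1} holds because $x^2\le1+|x|^p$.

To identify $\II$, fix $s>0$ and put $t'=s^{1/p}t$ and $c'=sc+(1-s)/p$.
Substituting $x=s^{1/p}y$ in $\int e^{tx-(1/p-c)|x|^p}dx$ shows that
$\Psi_p(t,c)=\Psi_p(t',c')+p^{-1}\log s$. Therefore
\[
J_p(s^{1/p}r,s)=J_p(r,1)+\frac{s-1-\log s}{p}.
\]
The minimum is at $s=1$, so $\II=\II_p$. Theorem~\ref{t:main} now gives the claim
in $\Xb$. It also gives the claim in $\X$, since $\II_p$ is right-continuous by
Lemma~\ref{l:rc}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:norms}]
Apply the contraction principle \cite[Theorem 4.2.1]{DZ} to the continuous maps
$(w,r)\mapsto r$ and $(w,r)\mapsto|w_1|$ on $\Xb$. For the second map, the rate
at $x$ is $\inf_{r\ge x}\II_p(r)=\II_p(x)$. Convexity is inherited from $J_p$.
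\end{proof}

\section{Proofs of the Preliminary Lemmas}\label{s:lemmas}

\subsection{Gaussian Approximation}\label{s:gaussproof}

\begin{proof}[Proof of Lemma~\ref{l:gauss}]
Coupling the $i$th atoms shows that
$\Was_2(\mu_\theta,\mu_{\theta'})\le\|\theta-\theta'\|$. Hence
$D(\theta)=\Was_2(\mu_\theta,\gamma)$ is $1$-Lipschitz.

Let $g_1,g_2,\dots$ be independent copies of $g$, and let $\theta$ be
$(g_1,\dots,g_n)$ divided by its norm, so that $\theta$ is uniform on
$\Sph^{n-1}$. Then $\mu_\theta$ is the empirical measure of $g_1,\dots,g_n$,
dilated by a factor that tends to $1$. By the law of large numbers and (F3),
$D(\theta)\to0$ almost surely. So the median $m_n$ of $D$ on $\Sph^{n-1}$ tends
to $0$.

Under $\sigma_n$, the vector $au$ is uniform on $\Sph^{n-1}$ for each unit vector
$u$, and $u\mapsto au$ is an isometry. For $0<\eps<1$, (F2) and a union bound
over the net in (F1) give
\[
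\sigma_n(\Delta_n>m_n+2\eps)\le(3/\eps)^{k_n}e^{-(n-2)\eps^2/2}.
\]
This is summable because $k_n=o(n)$, and the Borel--Cantelli lemma finishes the
proof.
\end{proof}

\subsection{The Tilting Inequality}\label{s:tiltproof}

\begin{proof}[Proof of Lemma~\ref{l:tilt}]
Let $\lambda$ attain the minimum, and let $m=\nabla\varphi(\lambda)$ be the mean
of $\nu_\lambda$. Minimality gives $\ip{\lambda'-\lambda}{m-z}\ge0$ for all
$\|\lambda'\|\le R$, and so
\begin{equation}\label{e:foc}
\ip\lambda{m-z}\le-R\|m-z\|.
\end{equation}
Also $\int\|y-z\|\,\nu_\lambda(dy)\le\tau+\|m-z\|$. By Jensen's inequality and
then \eqref{e:foc},
\begin{align*}
\frac1n\log\int e^{-nR\|y-z\|}\,\nu(dy)
&=\varphi(\lambda)
 +\frac1n\log\int e^{-n(R\|y-z\|+\ip\lambda y)}\,\nu_\lambda(dy)\\
&\ge\varphi(\lambda)-R\tau-R\|m-z\|-\ip\lambda m\\
&\ge\varphi(\lambda)-R\tau-\ip\lambda z.\qedhere
\end{align*}
\end{proof}

\begin{rmk}\label{r:smallp}
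Let $1<p<2$ and $q=p/(p-1)$, and suppose that $k_n=o(n^{2/q})$. Then
Theorem~\ref{t:main} holds with $|X_1|^p$ in place of $X_1^2$ in
Assumption~\ref{a:1}. In particular, the statement of Theorem~\ref{t:ball} in
$\Xb$ holds for these $p$ and $k_n$.

To see this, replace $\Was_2$ by $\Was_q\ge\Was_2$, and quadratic growth by
growth of order $q$ in \eqref{e:growth}, (F3) and \eqref{e:unif}. Young's
inequality gives the new \eqref{e:growth}. Only Lemma~\ref{l:gauss} needs further
attention. Now $D$ has Lipschitz constant $n^{1/2-1/q}$, so the bound from (F2)
becomes $\exp(-(n-2)n^{2/q-1}\eps^2/2)$. This is still summable after
multiplication by $(3/\eps)^{k_n}$. Hence, almost surely, $D(au)\to0$ uniformly
over $u$ in an $\eps$-net. To pass to the whole sphere, note that every
$\mu_{au}$ with $\|u\|=1$ has $q$th absolute moment at most $(\Delta_n+C_q)^q$,
where $C_q=(\E|g|^q)^{1/q}$. By homogeneity,
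$\Was_q(\mu_{au},\mu_{au'})\le(\Delta_n+C_q)\|u-u'\|$. So
$\Delta_n\le o(1)+\eps(\Delta_n+C_q)$ for every $\eps$, and $\Delta_n\to0$.
\end{rmk}

\appendix

\section{Ties in the Ordering}\label{s:ties}

One can keep the set $\X$ and obtain a good rate function by replacing
$\|w-w'\|_\infty$ in the metric with its infimum over permutations of the entries
of $w'$. Reordering ties is then a $1$-Lipschitz map from $\Xb$ onto $\X$ that
preserves $r$ and fixes $\Pi(V)$. So Theorem~\ref{t:main} and the contraction
principle give an LDP in $\X$ for this metric, with good rate function $\I$ and
no further hypothesis. The rest of this appendix concerns the original metric
$d$.

\begin{lem}\label{l:rc}
For $2\le p<\infty$, the function $\II_p$ is right-continuous on $\R_+$.
\end{lem}

\begin{proof}
Let $q=p/(p-1)$ and $r_*=(\E|g|^q)^{1/q}$. Since $\II_p$ is convex and
nondecreasing, it is enough to show that it is finite on $[0,r_*)$ and infinite
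at $r_*$. We use \eqref{e:Vup} and \eqref{e:Vlow} for the ball, along a sequence
with $\Delta_n\to0$.

Let $y_0$ maximize $\ell(y)=n^{-1/2}\ip{ae_1}y$ over $\B_p^n$. By H\"older's
inequality and \eqref{e:unif}, the maximum is
$h_n=(\int|x|^q\,d\mu_{ae_1})^{1/q}\to r_*$. For $0<\eps<1$, the cap
$\{y\in\B_p^n:\ell(y)\ge(1-\eps)h_n\}$ contains
$(1-\eps/2)y_0+(\eps/2)\B_p^n$. For $y$ in the cap we have
$\|(y+y_0)/2\|_p^p\ge(1-\eps)^pn\ge(1-p\eps)n$, so Clarkson's inequality
\[
\Big\|\frac{y+y_0}2\Big\|_p^p+\Big\|\frac{y-y_0}2\Big\|_p^p
\le\frac{\|y\|_p^p+\|y_0\|_p^p}2\le n
\]
places the cap inside $y_0+2(p\eps)^{1/p}\B_p^n$. Comparing volumes,
\[
(\eps/2)^n\le\P\big(\ip{e_1}V\ge(1-\eps)h_n\big)\le\big(2(p\eps)^{1/p}\big)^n .
\]
The first inequality and \eqref{e:Vup} give $\II_p(r)<\infty$ for
$r<(1-\eps)r_*$. The second and \eqref{e:Vlow}, with $v^{(n)}=r_*e_1$ and
$\delta=\eps r_*/2$, give $\II_p(r_*)\ge-\log(2(p\eps)^{1/p})$. Let
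$\eps\downarrow0$.
\end{proof}

\begin{ex}\label{x:cube}
The upper bound in $(\X,d)$ can fail. Let the $X_i$ be uniform on $\{-1,1\}$,
with $\eta(x)=x^2$ and $\rho=\xi_n=1$; this meets Assumptions 1--4 of
\cite{LRX}. Let $\sigma$ be the product measure, and put $r_*=\E|g|$. Since
$\Psi(t,0)\le|t|r_*$, we have $\II=\infty$ on $(r_*,\infty)$. For unit vectors
$u$ we have $\ip uV\le\int|x|\,d\mu_{au}$, with equality when
$Y^{(n)}=\operatorname{sign}(au)$. In particular $\|V\|\le r_*+\Delta_n$.

Take $u_j=(-\cos\alpha_j,\sin\alpha_j,0,\dots)$, where $\alpha_j\in(0,\pi/4)$ and
$\alpha_j\to\pi/4$. Under $\sigma_n$, the integral $\int|x|\,d\mu_{au_j}$ has the
law of $\frac1n\sum|g_i|\big/(\frac1n\sum g_i^2)^{1/2}$. By the central limit
theorem it exceeds $r_*$ with probability tending to $1/2$. So $\sigma$-almost
surely, for every $j$, this happens for infinitely many $n$. For such $n$, with
probability at least $2^{-n}$ the vector $V$ takes a value $v$ with
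$\ip{u_j}v>r_*$. Then $\|v\|>r_*$ and
$\|v-r_*u_j\|^2\le(r_*+\Delta_n)^2-r_*^2$.

Choosing $n=n_j$ large enough, we obtain points $\Pi(v)$ that converge, as
$j\to\infty$, to $((-r_*/\sqrt2,r_*/\sqrt2,0,\dots),r_*)\notin\X$. They form a
closed subset $F$ of $\X$ on which $\I=\infty$, and yet
$\P(\Pi(V^{(n_j)})\in F)\ge2^{-n_j}$.
\end{ex}

\end{document}
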